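\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Cond}{\mathsf{Cond}}
\newcommand{\Hash}{\mathsf{Hash}}

\title{Simple Condensers for Chor-Goldreich Sources\\ from Point-Line Incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
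A Chor-Goldreich (CG) source emits $t$ blocks of $n$ bits, and each block has min-entropy $k=\delta n$ given the earlier ones. Goodman, Li, and Zuckerman (FOCS 2024) showed how to condense such a source deterministically, for every block length, entropy rate, and error $\eps$. Their condenser keeps $99\%$ of the entropy and has entropy gap $\poly(1/\delta)\cdot(n-k+\log(1/\eps))$. It works by building a somewhere-random table and merging the rows with a new non-malleable condenser.

We give a short proof of their theorem, with no loss in parameters, that needs neither tables nor non-malleability. Read two consecutive blocks $a,b$ as a line over a finite field, and let the next block $y$ select the point $(y,ay+b)$ on it. A count of incidences shows that this point has a higher entropy rate than the blocks, even though $y$ may depend on the line. Recursion and the leftover hash lemma finish the proof. The only substantial result that we import is the Bourgain-Katz-Tao incidence theorem, which also underlies the somewhere-condenser imported by the original proof.
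\end{abstract}

\section{Introduction}

Randomized algorithms and cryptographic protocols are designed for uniform bits, while physical sources supply biased and correlated ones. Chor and Goldreich \cite{CG88}, extending work of Santha and Vazirani \cite{SV86}, modeled such a source as a stream of blocks in which every block brings some new randomness.

\begin{definition}
A random variable has \emph{min-entropy} at least $k$ if it takes no value with probability above $2^{-k}$. Such a random variable over $\zo^n$ is an \emph{$(n,k)$-source}. We call $k/n$ the \emph{rate} and $n-k$ the \emph{gap}.
\end{definition}

\begin{definition}
A \emph{$(t,n,k)$-CG source} is a sequence $\X=(\X_1,\dots,\X_t)$ in which every block $\X_i$ is an $(n,k)$-source under every fixing of $\X_1,\dots,\X_{i-1}$.
\end{definition}

When $k\leq n-1$, no deterministic function extracts a nearly uniform bit from all such sources \cite{CG88}. It is still possible to \emph{condense} them, that is, to output a long string that is close to having a small gap. This suffices for algorithms with small error probability and for unpredictability tasks in cryptography. Doron, Moshkovitz, Oh, and Zuckerman \cite{DMOZ23} built the first such condenser, for constant block length and constant rate, by walking on a lossless expander.

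Goodman, Li, and Zuckerman \cite{GLZ24} then handled all block lengths, rates, and errors. They apply a somewhere-condenser \cite{BKSSW10,Raz05,Zuc07} to the end of the source, which gives a table with one good row. They repeatedly halve the number of rows using a non-malleable condenser, assembled from four seeded extractors of Guruswami, Umans, and Vadhan \cite{GUV09}. The surviving row is used as a seed for the rest of the source. Most of their analysis goes into showing that correlated blocks keep their entropy when the intermediate variables of a merge are fixed. Other recent work treats more general models of sources \cite{DMOZ25,CGRS24}, but we know of no other proof of their theorem.

\subsection{Our results}

We give a new construction and a much shorter proof for the main theorem of \cite{GLZ24}.

\begin{theorem}[Explicit condensers for CG sources]\label{thm:main}
There is a universal constant $C$ with the following property. Let $t,n\in\N$ and $\alpha,\delta,\eps\in(0,1]$, and write $k=\delta n=n-g$. Then there is an explicit function $\Cond:(\zo^n)^t\to\zo^{k'+g'}$, where
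\[
k'\geq(1-\alpha)kt\qquad\text{and}\qquad g'\leq\left(\frac{2}{\alpha\delta}\right)^{C}\cdot\big(g+\log(1/\eps)\big),
\]
such that $\Cond(\X)$ is $\eps$-close to a $(k'+g',k')$-source for every $(t,n,k)$-CG source $\X$.
\end{theorem}

In \cite[Theorem 1]{GLZ24} the gap is $C_\alpha(1/\delta)^{C_\alpha}(g+\log(1/\eps))$ for a constant $C_\alpha$ depending on $\alpha$. That statement follows by taking $C_\alpha=\max\{C,(2/\alpha)^C\}$.

The simplification comes from a condenser for \emph{three} blocks that has a single output and raises the rate by a constant factor (Lemma~\ref{lem:three}). This lemma and its iteration (Lemma~\ref{lem:rate}) replace the table, the non-malleable condenser, and the conditioning arguments of \cite[Sections 4.3, 5.1, 5.2, 5.3.1, and 5.3.2]{GLZ24}.

We also rely on less outside machinery. The extractors of \cite{GUV09} are replaced by field multiplication. In place of the somewhere-condenser we use the point-line incidence theorem from which Zuckerman \cite{Zuc07} derives it. Apart from that theorem, we quote only the prime number theorem and the fact that binary fields can be constructed efficiently.

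\paragraph{Organization}
Section~\ref{sec:overview} explains the ideas and where they come from, and Section~\ref{sec:prelims} gives background. Section~\ref{sec:tools} proves two tools for block sources, and Section~\ref{sec:explicit} proves Theorem~\ref{thm:main}. Section~\ref{sec:open} lists some remaining questions.

\section{Overview of our techniques}\label{sec:overview}

We keep the outer plan of \cite{GLZ24}, which is to turn the last few blocks into a string of high rate and to use that string as a seed for the other blocks. The first task is the hard one, and we solve it differently.

\paragraph{Raising the rate}
For \emph{independent} sources over a suitable field, Barak, Impagliazzo, and Wigderson \cite{BIW06} raise the rate by applying $(a,b,y)\mapsto ay+b$ recursively. This fails for a CG source. An adversary who picks the distribution of $y$ after seeing $a\neq0$ and $b$ can force $ay+b$ into any fixed set of size $2^k$.

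Our observation is that the attack disappears if we also output $y$. Suppose the point $(y,ay+b)$ always lands in a set $S$. The pair $(a,b)$ ranges over at least $2^{2k}$ lines. However the adversary chooses $y$, each of these lines must contain at least $2^k$ points of $S$. So some $2^{2k}$ lines have $2^{3k}$ incidences with $S$. But $M$ points and $M$ lines have only $O(M^{3/2-\eta})$ incidences, which forces $|S|\geq2^{(2+\Omega(1))k}$. Thus the length doubles while the entropy more than doubles. Applying the map to consecutive triples gives another CG source, up to a small error. After $O(\log(1/\delta))$ levels of recursion, which use $\poly(1/\delta)$ blocks, the rate is $0.9$.

The closest antecedent of this step is due to Zuckerman \cite{Zuc07}. He used the incidence theorem to build a two-row somewhere-condenser, whose rows are a point and a line through it, and to analyze $ay+b$ when $y$ is independent of $(a,b)$. Our map can also be seen as one step of an adversarial walk, as in \cite{DMOZ23}, on the incidence graph. What we add is that on a CG source the point alone is always good, so there is nothing to merge.

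\paragraph{Collecting the entropy}
Given a uniform seed, we can hash the blocks from last to first and append each hash value to the seed. This is block-source extraction in the style of \cite{NZ96,SZ99}. If the seed only has gap $\gamma$ given the blocks, then every event becomes at most $2^\gamma$ times more likely. So the output has gap $\gamma$, and the error grows by a factor of $2^\gamma$. This observation appears in \cite{BCDT19,BGM22} and in \cite[Section 4.4]{GLZ24}.

We hash twice. The first pass runs on blocks of rate $0.9$, and it lengthens the seed without increasing its gap. The longer seed then lets us hash the original blocks with an error small enough to absorb the factor $2^\gamma$.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation}
Logarithms are to base $2$, closeness refers to statistical distance, and we condition only on events of positive probability. We write $\X_{<i}$ for $(\X_1,\dots,\X_{i-1})$, and similarly $\X_{\leq i}$. The symbol $\U$ denotes a uniform string that is independent of the other variables. Given the blocks before them, any $j$ consecutive blocks of a $(t,n,k)$-CG source form a $(j,n,k)$-CG source, and hence a $(jn,jk)$-source.

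\subsection{Condensers}

\begin{definition}
A function $f:(\zo^n)^t\to\zo^m$ is a \emph{$(t,n,k)\to_\eps(m,k')$ condenser} if $f(\X)$ is $\eps$-close to an $(m,k')$-source for every $(t,n,k)$-CG source $\X$.
\end{definition}

A function is \emph{explicit} if it can be computed deterministically in time polynomial in its input length. We verify condensing with a standard test (see, e.g., \cite{Zuc07}).

\begin{lemma}\label{lem:test}
Let $\Z$ be a random variable over $\zo^m$, and let $k\leq m$. If $\Pr[\Z\in S]\leq|S|2^{-k}+\eps$ for every set $S$, then $\Z$ is $\eps$-close to an $(m,k)$-source.
\end{lemma}
\begin{proof}
Take $S$ to be the set of strings of probability above $2^{-k}$. Their total excess over $2^{-k}$ is at most $\eps$. Since $2^m2^{-k}\geq1$, this excess can be moved to the other strings without raising any of them above $2^{-k}$.
\end{proof}

\subsection{Finite fields}

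We identify $\zo^d$ with $\F_{2^d}$. This field can be constructed deterministically in time $\poly(d)$ \cite{Sho90}.

\begin{lemma}[Leftover hash lemma \cite{ILL89}]\label{lem:lhl}
Let $\W$ be a $(d,\kappa)$-source, let $\U$ be uniform over $\F_{2^d}$, and let $e\leq d$. Then $\U$ followed by the first $e$ bits of $\W\cdot\U$ is $\frac12\cdot2^{-(\kappa-e)/2}$-close to uniform.
\end{lemma}
\begin{proof}
For $w\neq w'$ the product $(w-w')\U$ is uniform. So the collision probability of the output is at most $2^{-d}(2^{-\kappa}+2^{-e})=2^{-(d+e)}(1+2^{e-\kappa})$, and the bound follows from Cauchy-Schwarz.
\end{proof}

An \emph{incidence} is a pair consisting of a point and a line through it. The following theorem comes from the sum-product estimates of Bourgain, Katz, and Tao \cite{BKT04} and Bourgain, Glibichuk, and Konyagin \cite{BGK06}. For this version in characteristic two, see \cite{Zuc07} or \cite[Theorem 3.21 of the arXiv version]{Li12}.

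\begin{theorem}[Incidence theorem]\label{thm:incidence}
There are constants $C_1\geq1$ and $\eta\in(0,0.1]$ with the following property. Let $q=2^p$ with $p$ prime, and let $M\leq q^{1.9}$. Then at most $M$ points and at most $M$ lines in $\F_q^2$ have at most $C_1M^{3/2-\eta}$ incidences.
\end{theorem}

\section{Two tools for block sources}\label{sec:tools}

Both tools are variants of known arguments (compare \cite[Sections 4.2, 4.4, and 4.5]{GLZ24}). We prove them in the form that we need.

\subsection{Condensers for CG sources compose}

\begin{lemma}\label{lem:compose}
Let $f$ be an $(\ell,n,k)\to_\eps(n',k')$ condenser, and let $f'$ be a $(t,n',k')\to_{\eps'}(m,k'')$ condenser. Applying $f$ to $t$ consecutive groups of $\ell$ blocks, and then $f'$ to the results, gives a $(t\ell,n,k)\to_{t\eps+\eps'}(m,k'')$ condenser.
\end{lemma}
\begin{proof}
Let $\W_1,\dots,\W_t$ be the groups. Given $\W_{<i}=v$, the variable $f(\W_i)$ is $\eps$-close to some $(n',k')$-source $\D_{i,v}$. By coupling, we can generate $\Z_i$ from $\W_{\leq i}$ and fresh coins so that, given $\W_{<i}=v$, it is distributed as $\D_{i,v}$ and differs from $f(\W_i)$ with probability at most $\eps$.

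The prefix $\Z_{<i}$ depends only on $\W_{<i}$ and earlier coins, so conditioning on it as well does not change this distribution. Hence $\Z_i$ given only $\Z_{<i}$ is a mixture of the sources $\D_{i,v}$, which is an $(n',k')$-source. Thus $\Z$ is a $(t,n',k')$-CG source. It equals $(f(\W_1),\dots,f(\W_t))$ except with probability $t\eps$, and applying $f'$ gives the claim.
\end{proof}

\subsection{Hashing a CG source with a correlated seed}

The next lemma takes $r$ bits from each block. Its output has the same gap as its seed, and its error does not depend on the number of blocks.

\begin{lemma}\label{lem:hash}
Let $k\leq n$, and let $r,u,d$ be positive integers with $r\leq k-2$ and $d\geq un$. For every $t$ there is an explicit function $\Hash:(\zo^n)^t\times\zo^d\to\zo^m$, where $m\geq\max\{d,rt\}$, with the following property. Suppose that $\X$ is a $(t,n,k)$-CG source, and that $\Y$ is $\eps$-close to a $(d,d-\gamma)$-source under every fixing of $\X$. Then $\Hash(\X,\Y)$ is within distance
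\[
\eps+2n\cdot2^{\gamma-u(k-r)/2}
\]
of an $(m,m-\gamma)$-source.
\end{lemma}
\begin{proof}
On input $(x,y)$, set $z:=y$ and $i:=t$. While $i\geq u$, perform the following round, in which $|z|$ is the length of $z$ at the start of the round.
\begin{enumerate}
\item Set $j:=\min\{\lfloor|z|/n\rfloor,i\}$, and let $v$ be $(x_{i-j+1},\dots,x_i)$ padded with zeros to length $|z|$.
\item Append to $z$ the first $jr$ bits of the product $v\cdot z$ in $\F_{2^{|z|}}$, and set $i:=i-j$.
\end{enumerate}
Then output $z$. The values of $i$, $j$, and $|z|$ do not depend on the input. Fewer than $u$ blocks are left unused, so $m\geq d+r(t-u)\geq rt$.

First consider an independent uniform seed, and let $\Z$ be the current value of $z$. We track the distance between $(\X_{\leq i},\Z)$ and $(\X_{\leq i},\U)$, which starts at $0$. The $j$ blocks hashed in a round have min-entropy at least $jk$ given $\X_{\leq i-j}$. By Lemma~\ref{lem:lhl} and the triangle inequality, the round increases the distance by at most $\frac12\cdot2^{-j(k-r)/2}$. Every round has $j\geq u$, and every round except possibly the last has $j=\lfloor|z|/n\rfloor$. Since $|z|$ strictly increases, each value of $j$ occurs at most $n+1\leq2n$ times. As $k-r\geq2$, the distance of $\Hash(\X,\U)$ from uniform is at most
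\[
n\sum_{j\geq u}2^{-j(k-r)/2}\leq2n\cdot2^{-u(k-r)/2}=:\xi.
\]

Now consider the seed $\Y$. For every $x$ and $T\subseteq\zo^d$ we have $\Pr[\Y\in T\mid\X=x]\leq2^\gamma\Pr[\U\in T]+\eps$. Given $S\subseteq\zo^m$, apply this to $T=\{y:\Hash(x,y)\in S\}$ and average over $x$. We get
\[
\Pr[\Hash(\X,\Y)\in S]\leq2^\gamma\Pr[\Hash(\X,\U)\in S]+\eps\leq|S|2^{-(m-\gamma)}+2^\gamma\xi+\eps,
\]
and Lemma~\ref{lem:test} applies.
\end{proof}

\section{The explicit construction}\label{sec:explicit}

\subsection{Three-block condensers from incidence bounds}

The following lemma is the heart of the proof.

\begin{lemma}[Raising the rate]\label{lem:three}
There are constants $c\in(0,0.02]$ and $k_0\geq1$ with the following property. Whenever $k_0\leq k\leq0.9n$, there is an explicit $(3,n,k)\to_{2^{-ck}}(m,k')$ condenser with $n\leq m\leq3n$ and $k'/m\geq(1+c)k/n$.
\end{lemma}
\begin{proof}
Let $c:=\eta/5$, and take $k_0$ sufficiently large. Let $p$ be the least prime with $p\geq n$. Since $n\geq k_0$, the prime number theorem gives $p\leq(1+c)n$. Pad the three blocks with zeros to get elements of $\F_q$, where $q:=2^p$, and define
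\[
f(a,b,y):=(y,\,ay+b).
\]
Set $m:=2p$ and $k':=(2+\eta)k$. Then $n\leq m\leq3n$, and the bound on $k'/m$ holds because $1+\eta/2\geq(1+c)^2$. Also $k'\leq1.89n$, so $M:=2^{k'}$ is at most $q^{1.9}$.

Let $(\A,\B,\Y)$ be a $(3,n,k)$-CG source. The condition of Lemma~\ref{lem:test} is trivial for sets larger than $M$. So it suffices to show that $f(\A,\B,\Y)$ lands in any given set $S$ of at most $M$ points with probability at most $2^{-ck}$. Let $N(a,b)$ be the number of points of $S$ on the line $\{(y,ay+b):y\in\F_q\}$. Let $L$ consist of the $\lceil2^{2k}\rceil\leq M$ pairs $(a,b)$ for which $N(a,b)$ is largest. Then
\[
\Pr[f(\A,\B,\Y)\in S]\;\leq\;2^{-k}\,\mathbb{E}[N(\A,\B)]\;\leq\;2^{-3k}\sum_{(a,b)\in L}N(a,b)\;\leq\;2^{-3k}\cdot C_1M^{3/2-\eta}.
\]
The first inequality holds because $\Y$ has min-entropy at least $k$ given $(\A,\B)$. The second holds because $(\A,\B)$ puts mass at most $2^{-2k}$ on each pair, and under this constraint the expectation is largest when all the mass lies in $L$. The third is Theorem~\ref{thm:incidence}. Finally, $(2+\eta)(3/2-\eta)\leq3-\eta/2$, so the right side is at most $C_12^{-\eta k/2}\leq2^{-ck}$.
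\end{proof}

From now on we fix $c$ and $k_0$, and set $C_0:=\log3/\log(1+c)$. By enlarging $k_0$, we may assume that $k_0\geq10$ and that $6w\cdot2^{-0.1w}\leq2^{-cw}$ for all $w\geq k_0$.

\subsection{Condensing to rate $0.9$}

\begin{lemma}[Recursion]\label{lem:rate}
Let $k=\delta n=n-g$ be at least $k_0$. For some $\ell\leq\delta^{-C_0}$, there is an explicit $(\ell,n,k)\to_{\ell2^{-ck}}(w,w-\gamma)$ condenser with $n\leq w\leq\ell n$ and $\gamma\leq\min\{0.1w,\ell g\}$.
\end{lemma}
\begin{proof}
We build $(3^i,n,k)\to_{\eps_i}(n_i,k_i')$ condensers $f_i$, starting with the identity $f_0$ on one block. If $k_i'\geq0.9n_i$, we stop. Otherwise, $f_{i+1}$ applies $f_i$ to three consecutive groups of $3^i$ blocks and feeds the results to the condenser of Lemma~\ref{lem:three}.

By induction, $n\leq n_i\leq3^in$ and $k_i'/n_i\geq(1+c)^i\delta$. In particular $k_i'\geq k\geq k_0$, so Lemma~\ref{lem:three} does apply. By Lemma~\ref{lem:compose} we may take $\eps_{i+1}=3\eps_i+2^{-ck}$, which gives $\eps_i=\frac12(3^i-1)2^{-ck}$. Since no rate exceeds $1$, we stop at some $i$ with $(1+c)^i\leq1/\delta$. Thus $\ell:=3^i\leq\delta^{-C_0}$. The final rate is at least $\max\{0.9,\delta\}$, so with $w:=n_i$ the gap $\gamma$ satisfies both $\gamma\leq0.1w$ and $\gamma\leq(1-\delta)w\leq\ell g$.
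\end{proof}

\subsection{The main condenser}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use three parameters, which depend only on $\alpha$, $\delta$, and $\eps$:
\[
s:=\left\lceil\frac{32}{\alpha\delta}\right\rceil,\qquad\tau:=(s+1)\delta^{-C_0},\qquad k^\star:=k_0+\frac8\alpha+\frac1c\log\frac{2\tau}{\eps}.
\]
We first assume that $k\geq k^\star$, and obtain output entropy at least $(1-\alpha)kt$, error at most $\eps$, and gap at most $4\tau g/\alpha$. If $t\leq4\tau/\alpha$, the identity function achieves this, so assume $t>4\tau/\alpha$. Let $f$ be the condenser of Lemma~\ref{lem:rate}, with parameters $\ell,w,\gamma$. Reserve the last $(s+1)\ell\leq\tau$ blocks of the source, and let $\X'$ consist of the blocks before them.

\paragraph{Building the seed.}
Apply Lemma~\ref{lem:hash} to an $(s+1,w,w-\gamma)$-CG source, using its last block as the seed, with $u=1$ and $r=\lceil w/2\rceil$. Since $\gamma\leq0.1w$, this gives an $(s+1,w,w-\gamma)\to_{\eps_1}(d,d-\gamma)$ condenser with
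\[
d\geq sw/2\qquad\text{and}\qquad\eps_1\leq2w\cdot2^{0.1w-(0.4w-1)/2}\leq4w\cdot2^{-0.1w}.
\]
Compose it with $f$, run the result on the reserved blocks, and call the output $\Y$. By Lemma~\ref{lem:compose}, $\Y$ is $(\tau2^{-ck}+\eps_1)$-close to a $(d,d-\gamma)$-source under every fixing of $\X'$.

\paragraph{Hashing the other blocks.}
Output $\Hash(\X',\Y)$, where now Lemma~\ref{lem:hash} is applied with $r=\lceil(1-\alpha/2)k\rceil$ and $u=\lfloor d/n\rfloor$. Since $\alpha k\geq8$, we have $k-r\geq\alpha k/4\geq2$. Since $d\geq n$, we have $u\geq d/(2n)\geq sw/(4n)$. Therefore
\[
u(k-r)/2\geq s\alpha\delta w/32\geq w.
\]
Using $w\geq n\geq k\geq k^\star$, the total error is at most
\[
\tau2^{-ck}+\eps_1+2n\cdot2^{\gamma-w}\;\leq\;\tau2^{-ck}+6w\cdot2^{-0.1w}\;\leq\;2\tau2^{-ck}\;\leq\;\eps.
\]
The output gap is $\gamma\leq\ell g\leq\tau g$. We also have $\gamma\leq\ell n=\ell k/\delta\leq\tau k$, so the output entropy is at least
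\[
r(t-\tau)-\gamma\;\geq\;(1-\alpha/2)kt-2\tau k\;\geq\;(1-\alpha)kt.
\]

\paragraph{Removing the assumption on $k$.}
For general $k$, let $h:=\lceil k^\star/k\rceil$. Copy the first $t\bmod h$ blocks to the output, and concatenate the others in groups of $h$. Given the copied blocks, the groups form a $(\lfloor t/h\rfloor,hn,hk)$-CG source. Its rate is still $\delta$, and $hk\geq k^\star$, so we can append the output of the condenser above. The entropies of the two parts add, and so do their gaps. Hence the error is at most $\eps$, the output entropy is at least $(1-\alpha)kt$, and the gap satisfies $g'\leq(1+4\tau/\alpha)hg$. Since $g/k=g/(\delta n)\leq\min\{g,1\}/\delta$, we have
\[
hg\;\leq\;g+k^\star\cdot\frac gk\;\leq\;g+\frac1\delta\left(k_0+\frac8\alpha+\frac{\log(2\tau)}{c}\right)g+\frac{\log(1/\eps)}{c\delta}.
\]
As $\tau\leq34\alpha^{-1}\delta^{-C_0-1}$, it follows that $g'\leq(2/(\alpha\delta))^C(g+\log(1/\eps))$ for a universal constant $C$.

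\paragraph{Explicitness.}
The condenser performs $O(t)$ operations in binary fields of degree $O(nt)$. The primes in Lemma~\ref{lem:three} are of magnitude $O(nt)$ and can be found by trial division. So the running time is $\poly(nt)$.
\end{proof}

\section{Open problems}\label{sec:open}

The exponent in Theorem~\ref{thm:main} is governed by the constant $\eta$ in the incidence theorem. Much stronger incidence bounds are now known over prime fields \cite{Lew26}, and the counting in Lemma~\ref{lem:three} works there too. We used $\F_{2^p}$ to avoid having to find large primes deterministically. Do comparable bounds hold over $\F_{2^p}$?

Better incidence bounds would not remove the factor $\poly(1/\delta)$ from our gap, since every level of the recursion at least doubles the block length. In particular, our argument does not answer the question of \cite{GLZ24} of whether gap $O(g)$ can be achieved explicitly when, say, $k=n^{0.99}$.

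\end{document}
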